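\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{claims}{\begin{enumerate}[topsep=2pt,itemsep=2pt,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
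\newcommand{\cG}{\mathcal{G}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\bas}[1]{\langle #1\rangle}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\END}{\hfill$\vartriangleleft$}

\begin{document}

\begin{center}
{\LARGE Pythagorean tuples of polynomials and nets of circles}\\[4mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove that the solutions of $X_1^2+\cdots+X_{n-1}^2=X_n^2$ in real polynomials in $k$ variables
are given by finitely many polynomial formulas if and only if $n\le4$ or $k\le2$.
For $k\le 2$ we give one explicit formula for each $n$, valid in all degrees.
For $n=6$ it solves the equation $QQ^*=PR$ for bivariate quaternionic polynomials of arbitrary bidegree.
The same dichotomy holds for every nondegenerate indefinite real quadratic form.
We also classify, for any number of parameters, the nets of circles in $\R^3$
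that have no family of Darboux cyclides as coordinate surfaces.
Each of them is defined by one skew-Hermitian quaternionic matrix.
With two parameters these nets are the sums and products of circles in the theorem of Skopenkov and Krasauskas.
With three parameters they are coordinate systems of circles,
and the general one is neither a sum nor a product.
\\[2mm]
{\bf Keywords:} Pythagorean tuples, quaternionic polynomials, polynomial parametrization,
M\"obius geometry, celestial surfaces
\\[2mm]
{\bf MSC2010:} 11E12, 12D05, 14M15, 51B10
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about two problems, which we first state informally.
\begin{enumerate}
\item \textit{Find a formula for all Pythagorean $n$-tuples of real polynomials in $k$ variables,
that is, for all solutions of $X_1^2+\cdots+X_{n-1}^2=X_n^2$.}
\item \textit{Find the maps into $\R^3$, with any number of parameters, whose coordinate curves are circles.}
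\end{enumerate}
The model for the first problem is Euclid's formula $D\,(2ab,\,a^2-b^2,\,a^2+b^2)$.
Stereographic projection gives all tuples up to a common factor,
and the difficulty is to avoid that factor.
For $n=6$ the equation reads $QQ^*=PR$, where $Q$ is quaternionic and $P,R$ are real.
In one variable it is solved by factoring $Q$.
In two variables $Q$ may be irreducible although its norm splits.

Theorem~\ref{thm:par} settles the first problem:
\textit{such a formula exists if and only if $n\le4$ or $k\le2$.}
The explicit formulas for $k=2$ are built on the case $n=6$, which is Theorem~\ref{thm:six}.

With two parameters, the second problem asks for the \emph{celestial surfaces},
which contain two circles through a general point.
By Skopenkov and Krasauskas~\cite{SK}, these are Darboux cyclides or, up to M\"obius transformations,
sums or quaternionic products of two circles.
Theorem~\ref{thm:net} extends this to any number of parameters:
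\textit{either some family of coordinate surfaces consists of Darboux cyclides,
or the map is a Schur complement of a skew-Hermitian quaternionic matrix
with the parameters on its diagonal.}

\subsection{State of the art}

For $n=3$ and $n=4$ the first problem is solved by unique factorization \cite{Kubota,DHJ}.
Univariate tuples are the hodographs of Pythagorean-hodograph curves.
They are studied with Clifford algebras in~\cite{CLM},
and for $n=6$ and $n=10$ with quaternions and octonions in~\cite{SF}.
Small $n$ over the integers is treated in~\cite{FV}.

Skopenkov and Krasauskas reduced the classification of celestial surfaces to bivariate Pythagorean tuples.
They singled out $(n,k)=(6,2)$ as the first case beyond unique factorization,
and noted that $n=5$ is harder \cite{SK6,SK}.
They solved $QQ^*=PR$ when $Q$ has degree at most one in one variable,
and when $P,Q,R$ have bidegree at most $(2,2)$.
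Koll\'ar~\cite{Kollar} described birationally, for arbitrary quadrics, the spaces of solutions in binary forms
and in ternary quadratic forms.
Frischauf, Lubbes and Schr\"ocker~\cite{FLS}, whose article is our starting point,
decided in every bidegree whether $Q$ has a univariate linear left or right factor.
They used this to reprove and refine the classification of celestial surfaces.
We know of no earlier formula for all bivariate tuples with $n\ge5$,
and of no earlier non-existence result for polynomials.

Coordinate systems of circles in $\R^3$ have been classified when they are triply orthogonal \cite{MHK}; see also \cite{BH}.
Their coordinate surfaces are then Dupin cyclides or spheres.
Theorem~\ref{thm:net} treats the systems that have no family of cyclides.
We do not classify the remaining ones.

We borrow several tools.
Theorem~\ref{thm:six} rests on the theory of projective modules over $\HH[s,t]$,
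where rank one modules need not be free~\cite{OS} but those of higher rank are~\cite{Suslin}.
Theorem~\ref{thm:par} uses Kneser's neighbouring lattices~\cite{Kneser},
Wall's description of an isometry by a bilinear form~\cite{Wall},
and theorems of Ojanguren~\cite{Oj} and Witt~\cite{Witt}.
The proof of Theorem~\ref{thm:net} extracts one variable at a time,
an idea from the synthesis of electrical networks \cite{YT,Kummert}.

\subsection{The quaternionic formula}

We write $\HH[s,t]$ for the quaternionic polynomials in two central variables,
$Q^*$ for the conjugate of $Q$, and $|Q|^2:=QQ^*$.
For a matrix, the star denotes the conjugate transpose.
We identify $\R^4$ with $\HH$ and $\R^3$ with the pure quaternions.

\begin{theorem}
\label{thm:six}
Polynomials $Q\in\HH[s,t]$ and $P,R\in\R[s,t]$ satisfy $QQ^*=PR$ if and only if
there exist $a,b,c,d,e,f\in\HH[s,t]$ and $D\in\R[s,t]$ such that
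\begin{equation}
\label{eq:six}
\begin{aligned}
P&=D\,\bigl(|b|^2|c|^2+|a|^2|d|^2-2\operatorname{Re}(c\,a^*b\,d^*)\bigr),\\
Q&=D\,\bigl(|b|^2c\,e^*+|a|^2d\,f^*-c\,a^*b\,f^*-d\,b^*a\,e^*\bigr),\\
R&=D\,\bigl(|b|^2|e|^2+|a|^2|f|^2-2\operatorname{Re}(e\,a^*b\,f^*)\bigr).
\end{aligned}
\end{equation}
\end{theorem}

\begin{example}
Beauregard's polynomial $Q=s^2t^2-1+(s^2-t^2)\,\qi+2st\,\qj$ is irreducible,
although $QQ^*=PR$ with $P$ and $R$ of bidegree $(2,2)$ \cite{Beauregard,SK}.
It is shown in \cite[\S1]{SK} that $Q-\qj R=ABC$ and $R=|B|^2$ for certain $A,B,C\in\HH[s,t]$.
This is \eqref{eq:six} with $D=1$ and $(a,b,c,d,e,f)=(-B^*,C,A,\qj,0,1)$.
\END
\end{example}

\subsection{The parametrization theorem}
\label{sec:par}

Let $q$ be a nondegenerate indefinite quadratic form on $\R^n$, where $n=m+2\ge3$.
Let $\bas{x,y}=x^{\top}Jy$ be its symmetric bilinear form.
We choose coordinates $(P,Z,R)\in\R\times\R^m\times\R$ such that
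\[
q(P,Z,R)=\bas{Z,Z}-PR .
\]
We call $q$ \emph{Pythagorean} if $\bas{Z,Z}=|Z|^2$ is the standard form on $\R^m$.
The substitution $P=X_n-X_{n-1}$, $R=X_n+X_{n-1}$ then turns its zeros into Pythagorean $n$-tuples.

A \emph{formula with $N$ parameters} is a polynomial map $\Psi\colon\R^N\to\R^n$ such that $q\circ\Psi=0$.
It \emph{represents} a zero $X\in\R[x_1,\dots,x_k]^n$ of $q$ if $X=\Psi(u)$ for some $u\in\R[x_1,\dots,x_k]^N$.
For example, \eqref{eq:six} is a formula with $25$ parameters.

Our formulas have two ingredients.
For $n\times n$ matrices $B$ and $K$ with $K^\top=-K$, put
\begin{equation}
\label{eq:Gamma}
\Gamma(B,K):=\det(G)\,I-2\,B\adj(G)\,B^\top J,
\qquad\text{where}\quad G:=B^\top JB+K .
\end{equation}
Here $\adj$ is the adjugate.
From $G+G^\top=2B^\top JB$ we get $\Gamma^\top J\,\Gamma=\det(G)^2J$.
Hence $\Gamma(B,K)$ sends zeros of $q$ to zeros of $q$.

Next let $q$ be Pythagorean, let $(P,Q,R)$ be given by \eqref{eq:six}, and let $T,U$ be vectors of length~$m$.
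For $m\ge5$ we regard $\HH$ as the span of the first four coordinates of $\R^m$. Put
\[
(Z_0,R_0):=
\begin{cases}
\bigl(Q\,T\,Q^*,\ PR^2|T|^2\bigr)&\text{if } n=5,\\[1mm]
\bigl(2\bas{T,Q}\,T-|T|^2Q,\ R\,|T|^4\bigr)&\text{if } n\ge7.
\end{cases}
\]
In both cases $|Z_0|^2=PR_0$, so the following vector is a zero of $q$:
\begin{equation}
\label{eq:Y}
Y:=\bigl(P,\ Z_0+PU,\ R_0+2\bas{Z_0,U}+P|U|^2\bigr).
\end{equation}

\begin{theorem}
\label{thm:par}
Let $q$ be a nondegenerate indefinite real quadratic form in $n\ge3$ variables, and let $k\ge1$.
\begin{claims}
\item If $n\le4$ or $k\le2$, then a single formula represents all zeros of $q$ in $\R[x_1,\dots,x_k]^n$.
\item If $n\ge5$ and $k\ge3$, then no finite set of formulas does so.
More precisely, for every countable set of formulas with at most $N\ge1$ parameters,
there is a zero of $q$ in ternary forms of degree $2N$ that none of them represents.
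\item For $k\le2$ one can take the following formulas in \textnormal{(a)}, where $E$ is one more scalar parameter.
If $k=1$, or if $q$ is indefinite on $\R^m$, take $E\cdot\Gamma(B,K)\,(1,0,0)^\top$.
If $k=2$ and $q$ is Pythagorean, take \eqref{eq:six} for $n=6$,
and $E\cdot\Gamma(B,K)\,Y$ for $n=5$ and for $n\ge7$.
\end{claims}
\end{theorem}

In particular, one formula gives all rational surfaces on a sphere of a given dimension, in lowest terms.
Likewise, one formula gives all polynomial Pythagorean-hodograph curves in a Euclidean or Minkowski space of a given dimension.

\begin{remark}
Leading terms may cancel in our formulas, so they do not bound the degrees of the parameters by the degree of the zero.
For $n\ge5$ this cannot be avoided.
Suppose that every bivariate zero $X$ equals $\Psi(u)$ in such a way
that each monomial of $\Psi$ has degree at most $\deg X$ after the substitution.
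Homogenizing would give countably many formulas with $N+1$ parameters
that represent all zeros in ternary forms of equal degree.
This contradicts Theorem~\ref{thm:par}(b).
\END
\end{remark}

\subsection{Nets of circles}

By Theorem~\ref{thm:par}(b), no formula gives all Pythagorean $5$-tuples in three or more variables.
The $5$-tuples that arise in the second problem are much more rigid.

A \emph{net of circles} with $k\ge2$ parameters is a real analytic map
$f\colon I_1\times\dots\times I_k\to\R^3$ on a product of open intervals with two properties:
any two partial derivatives are everywhere linearly independent,
and every coordinate curve lies on a circle or a line.
An \emph{$(i,j)$-surface} of $f$ is obtained by fixing all parameters except $x_i$ and $x_j$.
A \emph{Darboux cyclide} is the zero set of a nonzero function on $\R^3$
that is a polynomial of degree at most two in $x$, $y$, $z$ and $x^2+y^2+z^2$.
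This includes planes and spheres.
We call $f$ \emph{non-cyclidic} if, for all $i\neq j$,
at least one $(i,j)$-surface is not contained in a Darboux cyclide.

Let $a$ be a pure quaternion, $b\in\HH^k$ a column,
and $A$ a quaternionic $k\times k$ matrix with $A^*=-A$.
These data define a rational map from $\R^k$ to $\R^3$:
\begin{equation}
\label{eq:net}
F(\xi_1,\dots,\xi_k):=a+b^*\bigl(A+\qi\diag(\xi_1,\dots,\xi_k)\bigr)^{-1}b .
\end{equation}

\begin{theorem}
\label{thm:net}
Let $k\ge2$.
\begin{claims}
\item Every non-cyclidic net of circles has the form
$f(x)=F(\xi_1(x_1),\dots,\xi_k(x_k))$,
where $F$ is as in \eqref{eq:net} and the $\xi_j\colon I_j\to\R\PP^1$ are analytic local diffeomorphisms.
\item The coordinate curves of every map \eqref{eq:net} lie on circles or lines.
For general $(a,b,A)$ it is a non-cyclidic net of circles near a general point.
In that case $F$ determines $(a,b,A)$ up to $(a,b,A)\mapsto(a,u^*b,u^*Au)$,
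where $u$ is a diagonal matrix of unit complex numbers.
\end{claims}
\end{theorem}

If $A$ is diagonal, then $F$ is a sum of $k$ circles or lines.
For $k=2$, the single expression \eqref{eq:net} covers both the sums and the products of degree $8$ in \cite{SK,FLS}.
For $k=3$, sums and products no longer suffice.

\begin{corollary}
\label{cor:net}
The non-cyclidic maps \eqref{eq:net} form a family of dimension $2k^2+4k+3$.
For $k=3$ a general member is not M\"obius equivalent, in any order of the parameters,
to a sum $g(\xi_1,\xi_2)+c(\xi_3)$ in $\R^3$,
or to a product $g(\xi_1,\xi_2)\,c(\xi_3)$ or $c(\xi_3)\,g(\xi_1,\xi_2)$ in the unit quaternions.
\end{corollary}

\subsection{Overview}

We prove Theorem~\ref{thm:six} in \S\ref{sec:six}.
In \S\ref{sec:base} we show that the matrices $\Gamma(B,K)$ produce every bivariate zero from a zero without base points.
In \S\ref{sec:free} we show that a zero without base points has the shape \eqref{eq:Y} after a general isometry.
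In \S\ref{sec:three} we construct the trivariate zeros that need many parameters, and we complete the proof of Theorem~\ref{thm:par}.
The last two sections are independent of the earlier ones.
In \S\ref{sec:LG} we classify maps of degree two in each variable into quaternionic Lagrangian Grassmannians,
assuming that the base locus has codimension at least three.
In \S\ref{sec:net} we deduce Theorem~\ref{thm:net} and Corollary~\ref{cor:net}.
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are quoted from the literature.

\section{Quaternionic polynomials whose norm splits}
\label{sec:six}

In this section we prove Theorem~\ref{thm:six}.
Let $\cO:=\R[s,t]$, $\F:=\R(s,t)$ and $\cA:=\HH[s,t]$.
Modules over $\cA$ are finitely generated right modules.
The \emph{rank} of a module is its dimension after extension to the division ring $\HH\otimes\F$.
Evaluation at a point $p\in\CC^2$ maps $\cA$ to $\HH_\CC:=\HH\otimes\CC$, the algebra of complex $2\times2$ matrices.
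We extend the star $\CC$-linearly to $\HH_\CC$.

We use two standard facts about polynomial rings over a division ring (see \cite[Chapter~II]{Lam}).
The ring $\cA$ has global dimension two, so kernels of maps between free modules are projective.
Moreover, projective $\cA$-modules are stably free.
The next lemma is a special case of \cite{Suslin}. We include the short proof.

\begin{lemma}
\label{lem:free}
A projective $\cA$-module of rank at least two is free.
\end{lemma}

\begin{proof}
By stable freeness and induction, it suffices to show that a surjective row
$\alpha\colon\cA^\ell\to\cA$ with $\ell\ge3$ has free kernel.
Let $M$ run through the $\ell\times2$ matrices over $\HH_\CC$.
For each $p\in\CC^2$, the linear map $M\mapsto\alpha(p)M$ is onto the space of complex $2\times4$ matrices.
In that space the matrices of rank less than two have codimension three.
Since $p$ varies in dimension two, for general $M$ the matrix $\alpha(p)M$ has rank two for all $p$.

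We may take such an $M$ over $\HH$ and complete it to an invertible constant matrix.
After this change of basis, the first two entries of $\alpha$ define a map $\cA^2\to\cA$
that is surjective at every complex point, and hence surjective.
Elementary column operations now make the third entry equal to $1$ and then all other entries equal to $0$.
The kernel of this row is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Consider the matrices
\[
H:=\begin{pmatrix}P&Q\\Q^*&R\end{pmatrix},\qquad
S:=\begin{pmatrix}|b|^2&-a^*b\\-b^*a&|a|^2\end{pmatrix},\qquad
L:=\begin{pmatrix}c&d\\e&f\end{pmatrix}.
\]
The equation $QQ^*=PR$ says that $H$ has rank at most one over $\HH\otimes\F$,
and \eqref{eq:six} says that $H=D\,LSL^*$.
We have $(a,b)\,S=0$, and $S=0$ if $(a,b)=0$. So $S$ has rank at most one, which proves the ``if'' direction.

Now let $H\ne0$ have rank one.
After moving a common factor into $D$, we may assume that the six real components of $P,Q,R$ are coprime.
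Let $\cK\subset\cA^2$ be the kernel of
$\left(\begin{smallmatrix}R&-Q\\-Q^*&P\end{smallmatrix}\right)$.
It is projective of rank one and contains the columns of $H$.
By Lemma~\ref{lem:free} there is an isomorphism $\cA^2\cong\cK\oplus\cA$.
Let $L\colon\cA^2\to\cK\subset\cA^2$ and $(a,b)\colon\cA^2\to\cA$ be the two projections.

The matrices $LSL^*$ and $H$ are Hermitian, and their columns are right multiples of one vector $w$ over $\HH\otimes\F$.
Hence both lie in $\F\,ww^*$, so $LSL^*=\lambda H$ for some $\lambda\in\F$.
By coprimality, $\lambda\in\cO$.
It remains to show that $\lambda$ is a nonzero constant.

The $\cO$-module $\cA^2/\cK$ is torsion free, so it is locally free outside a finite subset of $\CC^2$.
Let $p$ lie outside this subset.
Then $L(p)$ is injective on the kernel of $(a,b)(p)$.
Choose $v\in\cA^2$ with $(a,b)\,v=1$. Then $v^*(a,b)^*(a,b)\,v=1$.
The entries of $S$ are those of $(a,b)^*(a,b)$, up to sign and position, so $S(p)\ne0$.
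The columns of $S(p)$ lie in the kernel of $(a,b)(p)$, so $L(p)S(p)\ne0$.
Applying the star gives $S(p)L(p)^*\ne0$.
The columns of this matrix lie in the same kernel, so $L(p)S(p)L(p)^*\ne0$.

Thus $\lambda$ has only finitely many zeros in $\CC^2$, and so it is a nonzero constant.
\end{proof}

\section{Removing base points}
\label{sec:base}

Our aim here is Proposition~\ref{prp:base}, which reduces the parametrization problem to zeros without base points.
In this section $\cO$ is either $\R[t]$ or $\R[s,t]$, and $\F$ is its field of fractions.
A vector in $\cO^n$ is \emph{primitive} if its entries are coprime,
and \emph{unimodular} if they have no common complex zero.

\begin{theoremext}
\label{thm:A}
Let $S$ be a symmetric matrix over $\R[x_1,\dots,x_k]$ whose determinant is a nonzero constant.
If $k=1$, or if $S(0)$ is indefinite, then $S$ is congruent to $S(0)$ over $\R[x_1,\dots,x_k]$.
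\end{theoremext}

\begin{proof}
The first case is Harder's theorem and the second is due to Ojanguren~\cite{Oj}. See also \cite[Chapter~VII]{Knus}.
\end{proof}

For an irreducible $\pi\in\cO$, let $\cO_\pi$ be the localization at $(\pi)$ and $v_\pi$ its valuation.
Put $L:=\cO^n$ and $L_\pi:=\cO_\pi^n$.
We use the following gluing principle.
Suppose that $\cO_\pi$-lattices $\Xi_\pi$ in an $\F$-vector space are given for all $\pi$,
and that almost all of them are the localizations of one $\cO$-lattice.
Then $\Xi:=\bigcap_\pi\Xi_\pi$ is a \emph{free} $\cO$-module with localizations $\Xi_\pi$.
Indeed, $\Xi$ is a reflexive lattice with these localizations \cite[VII, \S4.3]{Bourbaki}.
It is projective because $\cO$ is regular of dimension at most two,
and it is free by Seshadri's theorem \cite[Chapter~II]{Lam}.

\begin{lemma}
\label{lem:wall}
Let $g$ be an isometry of $(\F^n,q)$ with $\det g=(-1)^n$, and let $\delta\in\cO\setminus\{0\}$.
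Suppose that $(L_\pi+gL_\pi)/L_\pi$ has length $v_\pi(\delta)$ for every $\pi$.
Then $\delta g=c\,\Gamma(B,K)$ for some $c\in\R$ and some $n\times n$ matrices $B$ and $K=-K^\top$ over $\cO$.
\end{lemma}

\begin{proof}
Let $M:=(I-g)\,\F^n$ and $r:=\dim M$.
Since $M$ is orthogonal to the kernel of $I-g$, the rule
\[
w\bigl(x,(I-g)y\bigr):=2\bas{x,y}
\]
defines a nondegenerate bilinear form on $M$.
It satisfies $w(x,x)=\bas{x,x}$, so $\sigma:=w-\bas{\cdot,\cdot}$ is alternating.
Let $B$ be an $n\times r$ matrix whose columns form a basis of $M$, and let $K$ be the Gram matrix of $\sigma$ in this basis.
Then $G:=B^\top JB+K$ is the Gram matrix of $w$.
If $(I-g)y=B\eta$, then $G\eta=2B^\top Jy$. Hence
\[
g=I-2BG^{-1}B^\top J .
\]
It follows that $\det g=\det(I-2G^{-1}B^\top JB)=\det(-G^{-1}G^\top)=(-1)^r$, so $n-r$ is even.
We can therefore enlarge $B$ by $n-r$ zero columns and $K$ by a constant skew-symmetric block of determinant one.
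This changes neither $g$ nor $\det G$.
So it suffices to find a basis of $M$ for which $B$ and $K$ have entries in $\cO$,
and $v_\pi(\det G)=v_\pi(\delta)$ for all $\pi$.

Fix $\pi$. Put $N:=M\cap L_\pi$ and $N^\sharp:=\{y\in M\mid w(N,y)\subset\cO_\pi\}$.
As $N$ is a direct summand of $L_\pi$, every linear form on $N$ equals $2\bas{\cdot,y}$ for some $y\in L_\pi$.
Hence $N^\sharp=(I-g)L_\pi$, and
\[
N^\sharp/(N\cap N^\sharp)\cong(L_\pi+gL_\pi)/L_\pi
\]
has length $v_\pi(\delta)$.

By the normal form of an alternating form over a discrete valuation ring,
$N$ is a $\sigma$-orthogonal sum of a lattice on which $\sigma$ is integral
and of planes with bases $e_i,f_i$ such that $\sigma(e_i,f_i)=\pi^{-\nu_i}$ and $\nu_i>0$.
Put $\nu:=\sum_i\nu_i$.
The form $\bas{\cdot,\cdot}$ is integral on $N$, so $N\cap N^\sharp=\{y\in N\mid\sigma(N,y)\subset\cO_\pi\}$.
This submodule has colength $2\nu$ in $N$.
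Therefore the Gram determinant of $w$ on $N$ has valuation $v_\pi(\delta)-2\nu$.
Let $\Xi_\pi\subset N$ be obtained by replacing each $e_i$ with $\pi^{\nu_i}e_i$.
On $\Xi_\pi$ the form $\sigma$ is integral, and the Gram determinant of $w$ has valuation $v_\pi(\delta)$.

For almost all $\pi$ we have $\Xi_\pi=M\cap L_\pi$.
Hence $\bigcap_\pi\Xi_\pi$ is a free submodule of $L$, and any basis of it has the required properties.
\end{proof}

\begin{proposition}
\label{prp:base}
Let $X\in\cO^n$ be a primitive zero of $q$.
There is a unimodular zero $Y\in\cO^n$ with the following property.
For every real $h\in\operatorname{SO}(q)$ there exist $c\in\R$ and matrices $B$ and $K=-K^\top$ over $\cO$ such that
\[
X=c\,\Gamma(B,K)\,hY.
\]
If $\cO=\R[t]$, or if $q$ is indefinite on $\R^m$, then one can take $Y=(1,0,0)$.
\end{proposition}

\begin{proof}
The real zeros of $q$ span $\R^n$, so one of them, say $e$, satisfies $\delta:=\bas{X,e}\ne0$.
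For each $\pi$ put
\[
L^0_\pi:=\{y\in L_\pi\mid\bas{X,y}\in\delta\,\cO_\pi\}
\qquad\text{and}\qquad
L'_\pi:=L^0_\pi+\cO_\pi\,\delta^{-1}X .
\]
Since $X$ is primitive, the three modules
$L_\pi/L^0_\pi$, $L'_\pi/L^0_\pi$ and $(L_\pi+L'_\pi)/L_\pi$ have length $v_\pi(\delta)$.
The bilinear form is integral on $L'_\pi$, and the first two lengths show that its Gram determinant is a unit.
Hence $L':=\bigcap_\pi L'_\pi$ is free, and its Gram matrix has entries in $\cO$ and a nonzero constant determinant.
The signature of this matrix is the same at all real points, and at a general real point it is the signature of $q$.

By Theorem~\ref{thm:A} there is an isometry $g$ of $\F^n$ with $gL=L'$.
Put $Y:=g^{-1}(\delta^{-1}X)\in L$. This is a zero of $q$.
It is unimodular, because $e\in L'$ and $\bas{Y,g^{-1}e}=1$.

The vectors $\delta^{-1}X$ and $e$ span a hyperbolic plane in $L'$.
Its orthogonal complement is free, has a nonzero constant Gram determinant, and has the signature of $\R^m$.
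In the two special cases of the statement, Theorem~\ref{thm:A} applies to this complement.
We can then choose $g$ so that $Y=(1,0,0)$.

For any real $h\in\operatorname{O}(q)$ we may replace $(g,Y)$ with $(gh^{-1},hY)$.
Using a reflection of $\R^m$ if necessary, which fixes $(1,0,0)$, we arrange that $\det g=(-1)^n$.
Then Lemma~\ref{lem:wall} applies to $gh^{-1}$ for every $h\in\operatorname{SO}(q)$, and $X=(\delta gh^{-1})\,hY$.
\end{proof}

\section{Zeros without base points}
\label{sec:free}

In this section $\cO=\R[s,t]$ and $q$ is Pythagorean.
We reduce unimodular zeros to Theorem~\ref{thm:six}.
The link is a theorem of Witt~\cite{Witt}:
if $-1$ is a sum of squares in a function field of one variable over~$\R$, then it is a sum of two squares.

\begin{proposition}
\label{prp:free}
Let $n=5$ or $n\ge7$, and let $Y\in\cO^n$ be a unimodular zero of $q$.
For general real $h\in\operatorname{SO}(q)$, the zero $hY$ is represented by the formula \eqref{eq:Y}.
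\end{proposition}

\begin{proof}
Write $hY=(P,Z,R')$ and let $C\subset\CC^2$ be defined by $P=0$.
For $n\ge7$, let $Z'$ be the quaternion formed by the first four entries of $Z$.

\medskip\noindent
{\bf Claim 1.}
{\it For general $h$ we have $P\ne0$, the scheme $C$ is a smooth curve or empty, and $Z$ has no zero on $C$.
If $n\ge7$, then $Z'$ has no zero on $C$, and $|Z'|^2$ has only finitely many.}

The vector $Y$ defines a morphism from $\CC^2$ to the complex projective quadric $q=0$.
This quadric has dimension $m$ and is homogeneous under the complex special orthogonal group,
in which the real points are Zariski dense.
Its section $P=0$ is a cone that is smooth away from the vertex $P=Z=0$, and the vertex has codimension $m\ge3$.
For $m\ge5$, the loci $P=Z'=0$ and $P=|Z'|^2=0$ have codimensions five and two in the quadric.
Claim~1 now follows from Kleiman's transversality theorem~\cite{Kleiman}.

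\medskip\noindent
{\bf Claim 2.}
{\it If $n\ge7$, then there is $Q\in\HH[s,t]$ with $|Q|^2\equiv0$ and $2\bas{Z,Q}\equiv1$ modulo $P$.}

By Claim~1, $\cO/(P)$ is a finite product of Dedekind domains.
It suffices to find $Q$ over each factor $\cO_1$. Let $\F_1$ be its field of fractions.
In $\F_1$ we have $|Z|^2=0$ and $Z\ne0$, so $-1$ is a sum of squares.
By Witt's theorem there is a nonzero $\zeta\in\HH\otimes\F_1$ with $|\zeta|^2=0$.
It generates a two-dimensional left ideal on which the norm vanishes.
Let $\cI$ be the intersection of this ideal with $\HH\otimes\cO_1$.
As $\cO_1$ is a Dedekind domain, $\cI$ is a direct summand of rank two.
So at each complex point $p$ of $\operatorname{Spec}\cO_1$, the fibre $\cI(p)\subset\HH_\CC$
is a two-dimensional left ideal on which the norm vanishes.
The same holds for $\cI(p)\,u$ for every nonzero $u\in\HH$.
Such a plane is its own orthogonal complement.

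Hence $\bas{Z'(p),\cdot}$ vanishes on $\cI(p)\,u$ if and only if $Z'(p)\,u^*\in\cI(p)$.
This forces $|Z'(p)|^2=0$, which holds for only finitely many $p$.
For each of them the condition is linear in $u$.
It does not hold for all $u$: otherwise $\cI(p)$ would contain the two-sided ideal generated by $Z'(p)\ne0$, which is $\HH_\CC$.
So for general $u\in\HH$, the linear form $\bas{Z',\cdot}\colon\cI u\to\cO_1$ is nonzero at every point, and hence surjective.
Any preimage of $\frac12$ proves Claim~2.

\medskip
Suppose that $n\ge7$. Take $Q$ from Claim~2, and put $R:=|Q|^2/P$ and $T:=Z$.
Since $|Z|^2=PR'$, we get
\[
Z_0=2\bas{Z,Q}\,Z-|Z|^2Q\equiv Z \pmod P .
\]
Suppose that $n=5$. By Claim~1 there is $T\in\cO^3$ with $2\bas{Z,T}\equiv1$ modulo $P$.
Put $Q:=Z$ and $R:=R'$. As $Z$ and $T$ are pure quaternions,
\[
Z_0=ZTZ^*=2\bas{Z,T}\,Z-|Z|^2T\equiv Z\pmod P .
\]
In both cases $QQ^*=PR$, so $(P,Q,R)$ is given by \eqref{eq:six}, by Theorem~\ref{thm:six}.
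Put $U:=(Z-Z_0)/P\in\cO^m$.
Then \eqref{eq:Y} is a zero of $q$ with first components $P$ and $Z$.
Since $P\ne0$, it equals $hY$.
\end{proof}

\section{The proof of Theorem II}
\label{sec:three}

It remains to find the obstruction in three variables.
We construct zeros whose first component is a product of general linear forms.

\begin{proposition}
\label{prp:three}
Let $n\ge5$, let $d\ge2$ be even, and let $\F_0\subset\R$ be a countable field.
There is a zero $X$ of $q$ in real ternary forms of degree $d$ with the following property.
Every formula with coefficients in $\F_0$ that represents $X$ has more than $d/2$ parameters.
\end{proposition}

\begin{proof}
Let $\ell_1,\dots,\ell_d$ be complex linear forms in $x,y,z$ with $\ell_{j+d/2}=\overline{\ell_j}$ for $j\le d/2$.
We choose the real and imaginary parts of the coefficients of $\ell_1,\dots,\ell_{d/2}$ algebraically independent over $\F_0$.
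Then the $3d$ complex coefficients of $\ell_1,\dots,\ell_d$ are also algebraically independent over $\F_0$.
In particular, no three of the lines $\ell_j=0$ and $z=0$ in $\PP^2$ are concurrent.

Choose $v_1,\dots,v_d\in\CC^m$ such that
\[
v_{j+d/2}=\overline{v_j},\qquad\bas{v_j,v_j}=0,\qquad\bas{v_i,v_j}\ne0\quad\text{for } i\ne j .
\]
This is where we need $m\ge3$.
The complex null cone is then irreducible and spans $\CC^m$,
and the pairs $(v,\overline v)$ are Zariski dense in its Cartesian square.
So a general choice works.

Put $P:=\ell_1\cdots\ell_d$ and
\[
Z:=z\sum_j\frac{P}{\ell_j}\,v_j,
\qquad
R:=2z^2\sum_{i<j}\bas{v_i,v_j}\frac{P}{\ell_i\ell_j}.
\]
These are real forms of degree $d$, and $\bas{Z,Z}=PR$. Let $X:=(P,Z,R)$.
At each \emph{node} $\ell_i=\ell_j=0$ in $\PP^2$ we have $P=0$, $Z=0$ and $R\ne0$.

Suppose that $X=\Psi(u)$, where $\Psi=(\Psi_P,\Psi_Z,\Psi_R)$ has coefficients in $\F_0$ and $u\in\R[x,y,z]^N$.
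Put $g_\alpha:=(\partial_\alpha\Psi_P)(u)$ for $1\le\alpha\le N$.
In $\CC[x,y,z]$, consider the ideals $\mathfrak a:=(g_1,\dots,g_N)$ and $\mathfrak m:=(x,y,z)$.

\medskip\noindent
{\bf Claim 1.} {\it The image of $\mathfrak a$ in $\CC[x,y,z]/\mathfrak m^{d+1}$ has dimension at most $4N$.}

Differentiate the identity $\bas{\Psi_Z,\Psi_Z}=\Psi_P\Psi_R$ and substitute $u$. This gives
\[
R\,g_\alpha=2\bas{Z,(\partial_\alpha\Psi_Z)(u)}-P\,(\partial_\alpha\Psi_R)(u).
\]
So $g_\alpha$ vanishes on each line $\ell_i=\ell_j=0$ in $\CC^3$.
Hence each homogeneous component of $g_\alpha$ vanishes at all nodes.
Each line $\ell_j=0$ in $\PP^2$ carries $d-1$ nodes.
A component of degree at most $d-2$ is therefore divisible by $P$, and so it is zero.
Thus $g_\alpha\in\mathfrak m^{d-1}$, and the image of $\mathfrak a$ is spanned by
the elements $g_\alpha$, $xg_\alpha$, $yg_\alpha$ and $zg_\alpha$.

\medskip\noindent
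{\bf Claim 2.} {\it The ideal $\mathfrak a$ contains a space of forms of degree $d$ of dimension $2d+1$.}

Extend the coefficients of the $\ell_j$ to a transcendence basis of $\CC$ over $\F_0$.
The partial derivative with respect to one of these coefficients extends to a derivation $\vartheta$ of $\CC$ that vanishes on $\F_0$.
Let $\vartheta$ act on polynomials through their coefficients.
The chain rule applied to $P=\Psi_P(u)$ gives
\[
\vartheta P=\sum_\alpha g_\alpha\,\vartheta u_\alpha\in\mathfrak a .
\]
Hence $\mathfrak a$ contains $\sum_j\lambda_jP/\ell_j$ for all linear forms $\lambda_j$.
Restriction to the lines $\ell_j=0$ shows that this sum vanishes exactly when $\lambda_j=c_j\ell_j$ with $\sum_jc_j=0$.
So these sums form a space of dimension $3d-(d-1)=2d+1$.

\medskip
The two claims give $4N\ge2d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
(c) The case $n=6$, $k=2$ with $q$ Pythagorean is Theorem~\ref{thm:six}.
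In the other cases, a nonzero zero of $q$ is a polynomial multiple of a primitive one, and $E$ absorbs that multiple.
The assertion then follows from Propositions~\ref{prp:base} and~\ref{prp:free}.

(a) Suppose that $n\ge5$ and $k\le2$.
If $q$ is definite on $\R^m$, then $q$ or $-q$ is equivalent to the Pythagorean form.
So (c) covers all cases.

Suppose that $n\le4$.
Up to sign, $q$ is the determinant on the real symmetric, the complex Hermitian, or all real $2\times2$ matrices.
By unique factorization, a singular polynomial matrix of these three types equals
$D\,ww^\top$, $D\,w\overline{w}^\top$ or $w_1w_2^\top$, respectively.
Here $D$ is a real polynomial and $w,w_1,w_2$ are polynomial columns, complex in the Hermitian case and real otherwise.
These are the classical formulas \cite{Kubota,DHJ}.

(b) Apply Proposition~\ref{prp:three} with $d=2N$ to the field generated by the coefficients of the given formulas.
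If one of them represented $X$ in $k\ge3$ variables,
then setting the extra variables to zero would give a representation in three variables.
\end{proof}

\section{Quadratic maps into Lagrangian Grassmannians}
\label{sec:LG}

This section proves Proposition~\ref{prp:LG}, the algebraic part of Theorem~\ref{thm:net}.
The induction trades a variable for one more row and column,
so we need skew-Hermitian matrices of every size.

Let $\Phi$ be a skew-Hermitian quaternionic $r\times r$ matrix.
Replace each entry by its complex $2\times2$ matrix, multiplied on the left by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The result is a symmetric $2r\times2r$ matrix $\widehat\Phi$.
Let $p(\Phi)$ be the vector of all its minors, including the empty minor $p_0=1$.
The projective closure $\cL_r$ of these vectors is the Lagrangian Grassmannian of $\CC^{4r}$ in its Pl\"ucker embedding.
The span of the minors is invariant under complex conjugation, so this embedding is defined over~$\R$.
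The real points of $\cL_r$ are the maximal isotropic subspaces of a quaternionic Hermitian space of signature $(r,r)$,
and $\operatorname{Sp}(r,r)$ acts transitively on them.
We call $p_0\ne0$ \emph{the chart}. Its real points are the skew-Hermitian matrices.
For $r=1$ we have $p(\Phi)=(1,\Phi,|\Phi|^2)$, so $\cL_1$ is the M\"obius quadric and $p$ is the inverse stereographic projection.

For a skew-Hermitian matrix of size $r+1$ and a scalar $z$, define
\begin{equation}
\label{eq:schur}
\Theta[z]:=\Theta_0+\beta^*(\alpha+\qi z)^{-1}\beta,
\qquad\text{where}\quad
\Theta=\begin{pmatrix}\Theta_0&-\beta^*\\ \beta&\alpha\end{pmatrix},\quad\alpha\in\HH .
\end{equation}
This is the Schur complement of the last diagonal entry, after $\qi z$ has been added to that entry.
By Schur's determinant formula,
\[
|\alpha+\qi z|^2\;p(\Theta[z])=\lambda\bigl(p(\Theta),z\bigr),
\]
where $\lambda$ is linear in its first argument and quadratic in $z$.
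We homogenize in $z\in\PP^1$.
The coefficient of $z^2$ in the component $\lambda_0(p,z)$ is $p_0$.
Geometrically, $\lambda$ is the symplectic reduction along an isotropic plane that involves only the last row and column.
So it commutes with $\operatorname{Sp}(r,r)$ and with its complexification.

Let $\Omega\subset\cL_{r+1}$ be the open set of all $p$ such that $\lambda(p,z)\ne0$ for every $z\in\PP^1$.
Let $\cM$ be the variety of morphisms $\PP^1\to\cL_r$ of degree two.
Then $p\mapsto\lambda(p,\cdot)$ is a real morphism $\tau\colon\Omega\to\cM$.
The real algebraic group
\[
\cG:=\{u\in\HH_\CC\mid u^*\qi u=\qi\}
\]
acts on $\cL_{r+1}$ by $(\alpha,\beta)\mapsto(u^*\alpha u,u^*\beta)$, and it preserves $\tau$.
Over $\CC$ it is the orthogonal group of the symmetric $2\times2$ matrix $\widehat{\qi}$.
Its identity component $\cG^\circ$ is the circle group, and its real points are the unit complex numbers.

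\begin{theoremext}
\label{thm:B}
Let $\iota$ be an invertible complex symmetric $2\times2$ matrix.
Let $\gamma(z)$ be a complex symmetric rational matrix that is finite at $z=\infty$ and whose minors define a map of degree two.
Then $\gamma$ has McMillan degree two, and
\[
\gamma(z)=\gamma(\infty)-\beta^\top(\alpha+z\iota)^{-1}\beta
\]
for constant matrices $\alpha=\alpha^\top$ and $\beta$.
The pair $(\alpha,\beta)$ is unique up to a unique element of the orthogonal group of $\iota$.
\end{theoremext}

\begin{proof}
The two degrees agree by \cite{MH}.
The rest is the symmetric form of Kalman's theorem on minimal realizations; see \cite{YT,HS}.
\end{proof}

\begin{lemma}
\label{lem:bundle}
The map $\tau$ is a principal $\cG$-bundle in the \'etale topology.
Its fibre over each real point of $\cM$ has a real point.
\end{lemma}

\begin{proof}
By equivariance, it suffices to consider the maps $\gamma\in\cM$ with $\gamma(\infty)$ in the chart.
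Their preimages lie in the chart, because $p_0$ is the leading coefficient of $\lambda_0(p,z)$.
By Theorem~\ref{thm:B}, each fibre is one free $\cG$-orbit.
A minimal realization is computed rationally from any invertible $2\times2$ submatrix of the Hankel matrix of $\gamma$,
so it can be chosen regularly near a given $\gamma$.
The unique similarity between two minimal realizations also depends regularly on them.
This applies in particular to the symmetric matrix that relates a realization to its transpose.
Transforming that matrix into $\widehat{\qi}$ requires only square roots of units.
So $\tau$ is trivial locally in the \'etale topology.

Now let $\gamma$ be real. Its Hankel matrix is quaternionic of rank one.
Hence $\gamma(z)=\gamma(\infty)+\beta'(z-h)^{-1}\beta$ for a nonzero column $\beta'$, a nonzero row $\beta$ and some $h\in\HH$.
The matrix $\beta'\beta$ is skew-Hermitian, so $\beta'=\beta^*\eta$ for a nonzero $\eta\in\HH$.
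Then $\eta(z-h)^{-1}$ is pure for general real $z$.
So its inverse equals $\alpha+\omega z$ with $\alpha$ and $\omega\ne0$ pure.
Every nonzero pure quaternion $\omega$ equals $u^*\qi u$ for some $u\in\HH$.
Absorbing $u$ into $\alpha$ and $\beta$ brings $\gamma$ to the form \eqref{eq:schur}.
\end{proof}

\begin{lemma}
\label{lem:section}
Let $W\subset(\PP^1)^l$ be a real open subvariety whose complement has codimension at least two.
A real principal $\cG$-bundle over $W$ that has a real point has a real section.
Two real sections differ by a constant unit complex number.
\end{lemma}

\begin{proof}
The complex manifold $W$ is simply connected, and its regular functions are constant.
Its Picard group is $\mathbb Z^l$, on which complex conjugation acts trivially.

The quotient of the bundle by $\cG^\circ$ is an unramified double cover of $W$, so it consists of two copies of $W$.
The copy that contains the image of the real point is defined over $\R$.
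Over it we get a real principal $\cG^\circ$-bundle with a real point.
Such a bundle is given by a complex line bundle $\mathcal N$ on $W$
together with a real trivialization of $\mathcal N\otimes\overline{\mathcal N}$.
The description of the Picard group shows that $\mathcal N$ is trivial.
So the bundle is $W\times\{u\overline u=c\}$ for a real constant $c\ne0$.
The real point gives $c>0$, and hence a real section.
Two real sections differ by a real morphism from $W$ to the affine variety $\cG$, which is constant.
\end{proof}

\begin{proposition}
\label{prp:LG}
Let $\Phi\colon(\PP^1)^k\dashrightarrow\cL_r$ be given by a vector $p$ of real forms of multidegree $(2,\dots,2)$.
Suppose that the common zero set of these forms is empty or has codimension at least three,
and that $p_0(\infty,\dots,\infty)\ne0$. Then
\[
\Phi(\xi)=\Phi_0+b^*\bigl(A+\qi\diag(\xi_1,\dots,\xi_k)\bigr)^{-1}b
\]
for a constant skew-Hermitian matrix
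$\left(\begin{smallmatrix}\Phi_0&-b^*\\ b&A\end{smallmatrix}\right)$ of size $r+k$.
This matrix is unique up to $(b,A)\mapsto(u^*b,u^*Au)$, where $u$ is diagonal with unit complex entries.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $r$ at once. The case $k=0$ is trivial.

Write $\xi=(z,x)$ with $x\in(\PP^1)^{k-1}$.
Let $W\subset(\PP^1)^{k-1}$ be the complement of the projection of the zero set of $p$.
This projection has codimension at least two, and $x\mapsto\Phi(\cdot,x)$ is a real morphism $W\to\cM$.
By Lemmas~\ref{lem:bundle} and~\ref{lem:section} it lifts to a real morphism $\Theta\colon W\to\Omega$.

Let $\tilde p(x)$ be a vector of coprime real forms that defines $\Theta$. It has no zero on $W$.
The vector $\lambda(\tilde p(x),z)$ defines $\Phi$ and has no zero on $\PP^1\times W$, so its entries are coprime.
After scaling $\tilde p$ by a constant, we therefore have
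\begin{equation}
\label{eq:lift}
p(z,x)=\lambda\bigl(\tilde p(x),z\bigr).
\end{equation}
This identity shows that $\Theta$ satisfies the hypotheses for $(k-1,r+1)$.
First, $\tilde p$ has multidegree $(2,\dots,2)$.
Second, if $\tilde p(x)=0$, then $p$ vanishes on $\PP^1\times\{x\}$,
so the zero set of $\tilde p$ is empty or has codimension at least three.
Third, $\tilde p_0(\infty,\dots,\infty)=p_0(\infty,\dots,\infty)\ne0$.
By induction, $\Theta$ has the asserted form.
Then so does $\Phi(z,x)=\Theta(x)[z]$, because successive Schur complements combine into one.

For uniqueness, take any constant matrix that represents $\Phi$.
Let $\Theta(x)$ be its Schur complement with respect to the last $k-1$ rows and columns, after the terms $\qi x_j$ have been added.
Iterating $\lambda$ gives a vector $\tilde p$ of multidegree $(2,\dots,2)$ that defines $\Theta$.
The entries of $p$ are coprime, so a comparison of degrees shows that \eqref{eq:lift} holds up to a nonzero constant.
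Hence $\Theta$ maps $W$ into $\Omega$ and is a lift as above.
By Lemma~\ref{lem:section} it is unique up to a unit complex number acting on row and column $r+1$.
Uniqueness now follows by induction.
\end{proof}

\section{The proof of Theorem III}
\label{sec:net}

We show that a non-cyclidic net satisfies the hypotheses of Proposition~\ref{prp:LG}.
The \emph{lift} of a map into $\R^3$ is its composition with the inverse stereographic projection to $\cL_1$.

\begin{theoremext}
\label{thm:C}
Let $f$ be a net of circles with two parameters whose image is not contained in a Darboux cyclide.
Then the Zariski closure of its lift is a surface $\Sigma$ of degree $8$.
There is a real birational morphism $\varphi\colon\PP^1\times\PP^1\to\Sigma$,
given by forms of bidegree $(2,2)$ without common zeros.
All but finitely many circles in $\Sigma$ are images of fibres of the two projections.
\end{theoremext}

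\begin{proof}
Algebraicity and the parametrization are due to Schicho~\cite{Schicho}; see also \cite[\S4]{SK}.
The degree is $2$, $4$ or $8$ by \cite[Theorem~1]{Lubbes}, and degrees $2$ and $4$ give Darboux cyclides.
In this form the statements can be found in \cite[Theorem~A and \S6]{FLS}.
\end{proof}

\begin{lemma}
\label{lem:rational}
Let $f$ be a non-cyclidic net of circles.
There are analytic local diffeomorphisms $\xi_j\colon I_j\to\R\PP^1$
such that $\xi_j$ is a projective parameter on every coordinate circle in the $j$-th direction.
In any such parameters, the lift of $f$ is given by real forms of multidegree $(2,\dots,2)$
whose common zero set is empty or has codimension at least three.
\end{lemma}

\begin{proof}
The $i$-th coordinate curve through $f(x)$ lifts to a conic.
Let $S_i(x)$ be the Schwarzian derivative, with respect to $x_i$, of a projective parameter on this conic.
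If $\sigma$ is the arc length and $\kappa$ the curvature of the curve,
then $S_i$ is the Schwarzian derivative of $\sigma$ plus $\frac12\kappa^2|\partial_if|^2$.
So $S_i$ is analytic in $x$.

Fix $j\ne i$. Call an $(i,j)$-surface \emph{good} if it is not contained in a Darboux cyclide.
This means that a fixed finite set of polynomials stays linearly independent on the surface.
One good surface exists, so by analyticity the good ones are dense.
Apply Theorem~\ref{thm:C} to a good surface.
On an open subset, and after interchanging the factors if necessary, its lift equals
$\varphi(\psi_1(x_i),\psi_2(x_j))$ for local diffeomorphisms $\psi_1$ and $\psi_2$.
There $S_i$ is the Schwarzian derivative of $\psi_1$, so $\partial_jS_i=0$.
By analyticity and density, $\partial_jS_i=0$ everywhere.

Thus $S_i$ depends only on $x_i$.
Let $\xi_i$ be the ratio of two independent solutions of $y''+\frac12S_i\,y=0$.
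Its Schwarzian derivative is $S_i$, so it is a projective parameter on all coordinate circles in the $i$-th direction.

In the local coordinates $\xi$, the analytic map $f$ is rational of degree at most two in each variable separately.
Hence it is rational \cite[Chapter~IX]{BM}, and the resulting identity extends analytically to the whole domain.
Write the lift with coprime real forms.
On a general coordinate line they parametrize a conic bijectively, so their multidegree is $(2,\dots,2)$.

Suppose that their common zero set has a component of codimension two.
Then $k-2$ of the coordinates are algebraically independent on it, say all except $\xi_i$ and $\xi_j$.
The component is closed, so it meets every slice $\PP^1\times\PP^1$ on which these $k-2$ coordinates are fixed.
Take a slice that belongs to a good surface and on which the forms do not all vanish identically.
There the map is $\varphi$ composed with projective transformations of the two factors.
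Both descriptions have bidegree $(2,2)$, so they agree up to a nonzero constant.
Hence the forms have no common zero on this slice, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
(a) Choose parameters as in Lemma~\ref{lem:rational}.
After a real projective change of each $\xi_j$ we have $p_0(\infty,\dots,\infty)\ne0$.
Now apply Proposition~\ref{prp:LG} with $r=1$.

(b) Fix general values of all parameters except one, say $z$.
Then $F$ takes the form \eqref{eq:schur} with $r=1$.
This is the image of the line $\alpha+\qi z$ under an inversion and a similarity, or it is constant.
So the general coordinate curve lies on a circle or a line, and by continuity every coordinate curve does.

For diagonal $A$ and otherwise general data, the $(i,j)$-surfaces are sums of two general circles.
These are not contained in Darboux cyclides \cite[Theorem~II(d)]{FLS}.
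Being a non-cyclidic net near some point is a Zariski open condition on $(a,b,A)$, so it holds for general data.
In that case the $\xi_j$ are projective parameters, by \eqref{eq:schur}.
So Lemma~\ref{lem:rational} applies to them.
The coprime forms of the lift then agree, up to a constant, with those obtained by iterating $\lambda$,
and hence $p_0(\infty,\dots,\infty)\ne0$.
Uniqueness follows from Proposition~\ref{prp:LG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:net}]
The data $(a,b,A)$ depend on $3+4k+k(2k+1)$ real parameters.
For a non-cyclidic net, a nontrivial $u$ that fixed $(b,A)$ would make $F$ independent of some $\xi_j$.
So the $k$-dimensional group of matrices $u$ acts freely.
By Theorem~\ref{thm:net}(b), the family has dimension $2k^2+4k+3$.
This is $19$ for $k=2$ and $33$ for $k=3$.

Suppose that a non-cyclidic $F$ with $k=3$ decomposes as in the statement.
Then $g$ is a non-cyclidic net with two projective parameters, so it lies in a family of dimension $19$.
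Likewise $c$ is a circle with a projective parameter, so it lies in a family of dimension $9$.
The M\"obius group has dimension $10$.
Rotations of the unit sphere preserve products and form a subgroup of dimension $6$.
Similarities preserve sums and form a subgroup of dimension $7$.
Hence the decomposable maps lie in finitely many families of dimension at most $19+9+4=32<33$.
\end{proof}

\end{document}
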